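# Bosonization of the regular representation of the elliptic superalgebra $U_{q,p}(\widehat{sl}(M|N))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary level $k$ we bosonize two supercommuting copies of $U_q(\widehat{sl}(M|N))$, and of $U_{q,p}(\widehat{sl}(M|N))$, at levels $k$ and $-k-2(M-N)$. The screening currents of each copy are part of the Drinfeld currents of the other, and their total differences cancel exactly. The construction covers all $M,N$, all Dynkin diagrams and the critical level. For $M\neq N$, the degree zero part of the Fock space is the regular representation spanned by matrix coefficients of category $\mathcal O$.

## 1 Introduction

Free fields turn the symmetry of a solvable lattice model into explicit formulae. For elliptic face models this symmetry is the elliptic algebra of Konno [1] and Jimbo–Konno–Odake–Shiraishi [2]. Kojima [3] extended that algebra to $\widehat{sl}(M|N)$. He bosonized it for $\widehat{sl}(1|2)$ and $\widehat{sl}(2|1)$ at non-critical level, with screening currents that commute with it modulo total difference.

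These formulae belong to the family of $q$-Wakimoto realizations [4, 5, 6, 7]. Later work reached $\widehat{sl}(N|1)$ [8] and then $\widehat{sl}(M|N)$ with its standard Dynkin diagram [9]. A recent approach through chiral cluster seeds is given in [10]. In [3, 9] the screening currents are defined only at non-critical level, and the total difference is removed by a Jackson integral whose convergence has to be assumed.

Here we cancel the total difference by a second copy of the superalgebra. Put $g=M-N$. We construct currents
$$x_i^-(z)=(\text{Wakimoto current of level }k)+t_i\,V_i(z)\,(\text{screening current of level }-k-2g),$$
where $V_i$ is a vertex operator and the $t_i$ are free parameters. The second copy is defined symmetrically. We prove the following.

- Both copies satisfy all Drinfeld relations, and they supercommute exactly (Theorem 3.2). The same holds for the elliptic superalgebras, with independent nomes (Corollary 3.3). No integral is used, and $k=-g$ is allowed.
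- At $t_i=0$ the two copies decouple into ordinary $q$-Wakimoto realizations. For $t_i\ne0$ the module is a new extension of these. It does not split when $[\lambda_i]=0$, where $\lambda$ is the highest weight. For $M\ne N$ its degree zero part satisfies a Peter–Weyl theorem (Theorem 3.4). We do not determine its decomposition in positive degree.

The idea of exchanging screening currents is due to Feigin–Parkhomenko [11], who treated $\widehat{sl}(n)$ at $q=1$. Frenkel–Styrkas [12] analyzed the resulting bimodule for $\widehat{sl}(2)$. It is a free field form of chiral differential operators on a group [13, 14]. Theorem 3.4(2) follows the method of [12], and quantum groups of finite type are discussed in [15]. To our knowledge no $q$-deformation of the affine construction was known, even for $\widehat{sl}(2)$.

Our ghost currents rewrite those of [5, 9] uniformly for all Dynkin diagrams. We prove their relations from the beginning, because we also need the Serre relations of the screening currents. For these we use wheel conditions, familiar from shuffle algebras [16, 17].

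Section 2 recalls the algebras and Section 3 gives the bosonization. The appendices contain the Serre relations and the operator products.

## 2 Elliptic deformed superalgebra $U_{q,p}(\widehat{sl}(M|N))$

### 2.1 Quantum superalgebra

Fix $q$ with $0<|q|<1$, and a value of $\log q$. Put
$$\hbar=q-q^{-1},\qquad [a]=\frac{q^a-q^{-a}}{\hbar},\qquad \delta(x)=\sum_{m\in\mathbb Z}x^m,\qquad \theta_a(x)=\frac{q^ax-1}{x-q^a}.$$
In operator identities $\theta_a(x)$ is expanded in $x^{-1}$.

Let $n=M+N\ge2$, and let $\nu_1,\dots,\nu_n$ be any sequence of $M$ signs $+1$ and $N$ signs $-1$. Set
$$\sigma_j=\nu_1+\dots+\nu_j,\qquad \rho_j=\sigma_j-\tfrac12\nu_j,\qquad g=\sigma_n,$$
$$A_{ij}=(\nu_i+\nu_{i+1})\delta_{ij}-\nu_i\delta_{i,j+1}-\nu_{i+1}\delta_{i+1,j}\qquad(1\le i,j<n).$$
The node $i$ has parity $|i|$, where $(-1)^{|i|}=\nu_i\nu_{i+1}$. We write $[X,Y]_a=XY-(-1)^{|X||Y|}aYX$ and $[X,Y]=[X,Y]_1$. In a relation between the nodes $i$ and $j$, $A$ stands for $A_{ij}$.

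**Definition 2.1** ([18]). $U_q(\widehat{sl}(M|N))$ is generated by a central element $c$, even elements $h_i$, $a_{i,m}$ $(m\ne0)$, and elements $x^\pm_{i,m}$ of parity $|i|$. Put
$$x_i^\pm(z)=\sum_m x^\pm_{i,m}z^{-m},\qquad \Psi_i^\pm(z)=q^{\pm h_i}\exp\Big(\pm\hbar\sum_{m>0}q^{cm}a_{i,\pm m}z^{\mp m}\Big).$$
The $h_i$ commute with all $h_j,a_{j,m}$, the $a_{i,m}$ with $m$ of equal sign commute, and $[h_i,x_j^\pm(z)]=\pm Ax_j^\pm(z)$. With $c_+=0$ and $c_-=c$, the other relations are
$$\Psi_i^+(z)\Psi_j^-(w)=\theta_A(z/w)\,\theta_{-A}(q^{-2c}z/w)\,\Psi_j^-(w)\Psi_i^+(z),\tag{2.1}$$
$$\begin{aligned}\Psi_i^+(z)x_j^\pm(w)&=\theta_{\pm A}(q^{-c_\pm}z/w)\,x_j^\pm(w)\Psi_i^+(z),\\ x_j^\pm(z)\Psi_i^-(w)&=\theta_{\pm A}(q^{-c_\pm}z/w)\,\Psi_i^-(w)x_j^\pm(z),\end{aligned}\tag{2.2}$$
$$[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{\hbar}\Big(\delta(q^{-c}z/w)\Psi_i^+(z)-\delta(q^{c}z/w)\Psi_i^-(z)\Big),\tag{2.3}$$
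$$\begin{aligned}(z-q^{\pm A}w)x_i^\pm(z)x_j^\pm(w)&=(-1)^{|i||j|}(q^{\pm A}z-w)x_j^\pm(w)x_i^\pm(z)&&(A\ne0),\\ [x_i^\pm(z),x_j^\pm(w)]&=0&&(A=0),\end{aligned}\tag{2.4}$$
and the Serre relations
$$\begin{aligned}&[x_i^\pm(z_1),[x_i^\pm(z_2),x_j^\pm(w)]_{q^{-1}}]_q+(z_1\leftrightarrow z_2)=0&&(i\text{ even},\ |i-j|=1),\\ &[x_i^\pm(z_1),[x_{i+1}^\pm(w_1),[x_i^\pm(z_2),x_{i-1}^\pm(w_2)]_{q^{-1}}]_q]+(z_1\leftrightarrow z_2)=0&&(i\text{ odd}).\end{aligned}\tag{2.5}$$

Our $x_i^\pm(z)$ is $z$ times the current of [3], and our $\Psi_i^\pm(z)$ is the current $\psi_i^\pm(q^{\mp c/2}z)$ of [3].

### 2.2 Dressing construction

Let $r^*=r-c$, and assume that $p=q^{2r}$ and $p^*=q^{2r^*}$ have modulus less than $1$. Adjoin zero modes with $[P_i,Q_j]=-A_{ij}/2$. Following [2, 3], put
$$\begin{aligned}E_j(z)&=\exp\Big(\sum_{m>0}\frac{a_{j,-m}}{[r^*m]}(q^rz)^m\Big)\,z^{-1}x_j^+(z)\,e^{2Q_j}z^{-P_j/r^*},\\ F_j(z)&=z^{-1}x_j^-(z)\exp\Big(-\sum_{m>0}\frac{a_{j,m}}{[rm]}(q^{-r}z)^{-m}\Big)z^{(P_j+h_j)/r}.\end{aligned}\tag{2.6}$$
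We denote by $U_{q,p}(\widehat{sl}(M|N))$ the algebra generated by these currents, the $a_{j,m}$, $h_j$, $c$ and the zero modes. For the standard diagram with $M\neq N$, it realizes the elliptic superalgebra defined in [3, §2.2], as shown in [3, §2.3].

### 2.3 Wheel conditions

Let $X_i(z)=\sum X_{i,m}z^{-m}$ be currents of parity $|i|$ on a $\mathbb Z_{\ge0}$-graded space, with $X_{i,m}$ of degree $-m$. Suppose that they satisfy (2.4) with the sign $\tau=\pm$. Put $\ell_{ab}=z_a-q^{\tau A_{i_ai_b}}z_b$ and
$$\mathcal N=\prod_{a<b,\ A_{i_ai_b}\neq0}\ell_{ab}\cdot X_{i_1}(z_1)\cdots X_{i_s}(z_s).$$
Reordering the currents changes $\mathcal N$ only by a sign. Hence its matrix elements are Laurent polynomials.

**Definition 2.2.** The family $X$ is *admissible of type $\tau$* if $\mathcal N$ vanishes on every *wheel* $\ell_{12}=\ell_{23}=\dots=\ell_{s1}=0$. Here $(i_1,\dots,i_s)$ is $(i,i\pm1,i)$ with $i$ even, or $(i,i+1,i,i-1)$ with $i$ odd.

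**Lemma 2.3.**

1. An admissible family satisfies (2.5).
2. Let $Y^1,Y^2,\dots$ be finitely many admissible families of type $\tau$ such that
$$Y_i^\alpha(z)Y_j^\beta(w)=(-1)^{|i||j|}\theta_{\tau A}(z/w)\,Y_j^\beta(w)Y_i^\alpha(z)\qquad(\alpha<\beta).$$
Then $\sum_\alpha Y^\alpha$ is admissible of type $\tau$.

The proof is in Appendix A. Part 2 is the mechanism behind Drinfeld's coproduct.

## 3 Bosonization

### 3.1 Ghost currents

Let $e_1,\dots,e_n$ be a basis over $\mathbb Z[T^{\pm1/2}]$, with the bilinear form $(e_j,e_m)=\nu_j\delta_{jm}$. On bivectors use the form
$$\langle u\wedge\alpha,\ v\wedge\beta\rangle=(u,\beta)(\alpha,v)-(u,v)(\alpha,\beta).$$
Introduce bosons $b_r(X)$, linear in $X\in\Lambda^2\mathbb Z^n$, with $[b_r(X),b_s(X')]=r\langle X,X'\rangle\delta_{r+s,0}$.

We call a pair $\{j,m\}$ with $j\ne m$ a *box*. It is even if $\nu_j=\nu_m$ and odd otherwise. Put $\pi_{jm}=\operatorname{sgn}(j-m)\,\nu_m$.

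For $j<m$, the Fock space of the box is generated by the $b_{-r}(e_j\wedge e_m)$, $r>0$, from vectors $Z_{jm}^l|0\rangle$, $l\in\mathbb Z$. On these vectors $b_0(e_j\wedge e_m)=-\nu_j\nu_ml-\frac12$. We add the following structure.

- **Odd box.** Put $\Gamma_{jm}=Z_{jm}$ and $\Gamma_{mj}=\pi_{jm}Z_{jm}^{-1}$. The parity of a vector is $l$ mod $2$. The degree of $Z_{jm}^l|0\rangle$ is $l(l-1)/2$.
- **Even box.** Add fermions $\varphi_{jm}(z)=\sum_{r\ne0}\varphi_{jm,r}z^{-r}$ and $\varphi_{mj}(z)$, commuting with $b$ and $Z$. Their only nonzero anticommutator is $\{\varphi_{jm,r},\varphi_{mj,s}\}=\pi_{jm}[r]\delta_{r+s,0}$. Put $\Gamma_{jm}(z)=Z_{jm}\varphi_{jm}(z)$ and $\Gamma_{mj}(z)=Z_{jm}^{-1}\varphi_{mj}(z)$. Keep only the vectors in which $l$ is the number of $\varphi_{jm}$ minus the number of $\varphi_{mj}$. All vectors are even. The degree of $Z_{jm}^l|0\rangle$ is $-l(l+1)/2$.

An oscillator of index $-r$ has degree $r$. Let $\mathbb G$ be the graded tensor product over all boxes, and put $\Gamma_{jj}=1$. All degrees in $\mathbb G$ are non-negative.

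The fermions have the usual bosonization $\varphi_{jm}(z)=z\,{:}e^{c(z)}{:}$, $\varphi_{mj}(z)=\pi_{jm}\,{:}(e^{-c(qz)}-e^{-c(z/q)}){:}/\hbar$. It adds one zero mode, which anticommutes with all the others.

For a bivector $X=\sum_sT^sX_s$ put
$$\beta_\pm(X;z)=\sum_s\Big(\tfrac12b_0(X_s)\log(q^{\pm s}z)\mp\sum_{r>0}\frac{b_{\pm r}(X_s)}{r}(q^{\pm s}z)^{\mp r}\Big).$$
With $\Delta=T-T^{-1}$, define the vectors
$$\boldsymbol\alpha_i=T^{\nu_i/2}e_i-T^{-\nu_{i+1}/2}e_{i+1},\qquad \mathbf v_j=T^{-\rho_j}e_j,\qquad \mathbf w=-\Delta\sum_{l=1}^n\nu_lT^{\rho_l}e_l,$$
$$\mathbf u_j=T^{\rho_j-\nu_j}e_j-\Delta\sum_{l<j}\nu_lT^{\rho_l}e_l,\qquad \mathbf u_j'=\mathbf u_j-\mathbf w.$$

We define four families $X_i(z)=\sum_jX_{ij}(z)$ by
$$X_{ij}(z)=C\;e^{\beta_-(\mathbf y\wedge\boldsymbol\alpha_i;z)}\ \Gamma\big(q^{d\rho_j-\nu_j/2}z\big)\ e^{\beta_+(\mathbf x\wedge\boldsymbol\alpha_i;z)},\tag{3.1}$$
with the following data.

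| $X$ | range | $\mathbf x$ | $\mathbf y$ | $\Gamma$ | $C$ | $(d,\varepsilon)$ |
|---|---|---|---|---|---|---|
| $\mathcal E$ | $j\le i$ | $\mathbf u_j$ | $\mathbf v_j$ | $\Gamma_{i+1,j}\Gamma_{j,i}$ | $1$ | $(+,+)$ |
| $\mathcal F$ | $j\le i$ | $-\mathbf v_j$ | $-\mathbf u_j'$ | $\Gamma_{i,j}\Gamma_{j,i+1}$ | $\nu_i$ | $(-,-)$ |
| $\mathcal G$ | $j>i$ | $-\mathbf u_j$ | $-\mathbf v_j$ | $\Gamma_{i,j}\Gamma_{j,i+1}$ | $-\nu_i$ | $(+,-)$ |
| $\mathcal S$ | $j>i$ | $\mathbf v_j$ | $\mathbf u_j'$ | $\Gamma_{i+1,j}\Gamma_{j,i}$ | $\nu_i\nu_{i+1}$ | $(-,+)$ |

The two terms $\mathcal F_{ii}$ and $\mathcal G_{i,i+1}$ carry an extra factor $-1/\hbar$. Only integer powers of $z$ occur. Finally put $\psi_i^\pm(z)=e^{\beta_\pm(\mathbf w\wedge\boldsymbol\alpha_i;z)}$.

**Proposition 3.1.** Each of the four families $X$ is admissible of type $d$, and
$$\begin{aligned}\psi_i^+(z)X_j(w)&=\theta_{\varepsilon A}(q^{(1-d)g}z/w)\,X_j(w)\psi_i^+(z),\\ X_j(z)\psi_i^-(w)&=\theta_{\varepsilon A}(z/w)\,\psi_i^-(w)X_j(z),\\ \psi_i^+(z)\psi_j^-(w)&=\theta_A(z/w)\theta_{-A}(q^{2g}z/w)\,\psi_j^-(w)\psi_i^+(z).\end{aligned}\tag{3.2}$$
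Moreover
$$[\mathcal E_i(z),\mathcal S_j(w)]=[\mathcal F_i(z),\mathcal G_j(w)]=0,\tag{3.3}$$
$$[\mathcal E_i(z),\mathcal F_j(w)]=-\frac{\delta_{ij}}\hbar\delta(z/w)\psi_i^-(z),\qquad [\mathcal G_i(z),\mathcal S_j(w)]=-\frac{\delta_{ij}}\hbar\delta(q^{2g}z/w)\psi_i^+(z)^{-1},\tag{3.4}$$
$$[\mathcal E_i(z),\mathcal G_j(w)]_{\theta_A(w/z)}=[\mathcal F_i(z),\mathcal S_j(w)]_{\theta_{-A}(w/z)}=\frac{\delta_{ij}}\hbar\delta(z/w).\tag{3.5}$$

The proof is in Appendix B.

### 3.2 $U_q$, $U_{q,p}$ and screening currents

Let $k\in\mathbb C$, $\kappa=k+g$ and $\bar k=-k-2g$. Introduce bosons $a_m^i,y_m^i$ $(m\ne0)$, zero modes $a_0^i$, and commuting even elements $R_i$. The nonzero brackets are
$$[a_m^i,a_{-m}^j]=\frac{[\kappa m][Am]}m,\qquad [a_m^i,y_{-m}^j]=\frac{[Am]}m,\qquad [a_0^i,R_j]=-AR_j.$$
Put $\bar a_m^i=a_m^i+[\kappa m]y_m^i$. These bosons commute with the $a_m^j$, and they satisfy the same relations as the $a^i_m$ with $\kappa$ replaced by $-\kappa$.

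Let $\mathbb H_\lambda=\mathbb C[a^i_{-m},y^i_{-m},R_i]\,|\lambda\rangle$ be the Fock space, where $|\lambda\rangle$ is an eigenvector of the $a_0^i$ with arbitrary eigenvalues. With a second copy $\bar{\mathbb G}$ of $\mathbb G$, put
$$\mathbb F_\lambda=\mathbb G\otimes\bar{\mathbb G}\otimes\mathbb H_\lambda.$$
A bar denotes the symmetry that exchanges $\mathbb G\leftrightarrow\bar{\mathbb G}$, $a_m\leftrightarrow\bar a_m$, $k\leftrightarrow\bar k$ and $\kappa\leftrightarrow-\kappa$. It fixes $y_m$, $a_0$ and $R_i$. Define
$$K_i^\pm(z)=q^{\pm a_0^i}\exp\Big(\pm\hbar\sum_{m>0}a^i_{\pm m}z^{\mp m}\Big),\qquad V_i(z)=R_i\exp\Big(-\sum_{m\ne0}q^{\kappa|m|/2}y_m^iz^{-m}\Big).$$

All the $V_i$ and $\bar V_j$ commute with each other, and $K^\pm$ commutes with $\bar K^\pm$ and $\bar K^\mp$. Since $\theta_A(x)=q^A\exp\sum_{m>0}\hbar[Am]x^{-m}/m$, we have
$$\begin{aligned}K_i^+(z)K_j^-(w)&=\theta_A(q^\kappa z/w)\theta_{-A}(q^{-\kappa}z/w)\,K_j^-(w)K_i^+(z),\\ K_i^+(z)V_j(w)&=\theta_{-A}(q^{-\kappa/2}z/w)\,V_j(w)K_i^+(z),\\ V_j(z)K_i^-(w)&=\theta_{-A}(q^{-\kappa/2}z/w)\,K_i^-(w)V_j(z).\end{aligned}\tag{3.6}$$
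The last two relations also hold with $\bar K$ in place of $K$. With $\bar V$ in place of $V$, they hold after $\kappa\to-\kappa$.

The cancellation of total differences rests on two identities:
$$\bar V_i(q^\kappa z)K_i^+(q^{\kappa/2}z)=V_i(z)\bar K_i^+(q^{\kappa/2}z),\qquad K_i^-(q^{-\kappa/2}z)\bar V_i(q^{-\kappa}z)=\bar K_i^-(q^{-\kappa/2}z)V_i(z).\tag{3.7}$$
In the first identity the zero modes, the creation parts and the $a_m$ terms visibly agree. The coefficients of $y_mz^{-m}$, $m>0$, agree because $-q^{-3\kappa m/2}=-q^{\kappa m/2}+\hbar[\kappa m]q^{-\kappa m/2}$. The same equality, applied to $y_{-m}z^m$, proves the second identity.

**Theorem 3.2.** Let $k,t_1,\dots,t_{n-1}\in\mathbb C$ be arbitrary, and put $\bar t_i=(-1)^{|i|}t_i$. The currents
$$\Psi_i^\pm(z)=\psi_i^\pm(z)K_i^\pm(q^{\pm(g-\kappa/2)}z),\qquad x_i^+(z)=\mathcal E_i(z),$$
$$x_i^-(z)=\mathcal G_i(q^kz)\Psi_i^+(q^kz)+t_i\,V_i(z)\bar{\mathcal S}_i(q^gz)+K_i^-(q^{-\kappa/2}z)\mathcal F_i(q^{-k}z)\tag{3.8}$$
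define a representation of $U_q(\widehat{sl}(M|N))$ of level $k$ on $\mathbb F_\lambda$. The barred currents define a representation of level $\bar k$. The two representations supercommute.

*Proof.* Write (3.8) as $x_i^-=Y_i^1+t_iY_i^2+Y_i^3$.

*Cartan currents.* The zero mode of $\Psi_i^\pm$ is $q^{\pm h_i}$, where
$$h_i=a_0^i-\sum_l\nu_lb_0\big(e_l\wedge(e_i-e_{i+1})\big).$$
This $h_i$ has the required brackets. Relation (2.1) is the product of the last line of (3.2) and the first line of (3.6). Relation (2.2) for $x^+$ is contained in (3.2).

Put $x=z/w$. Moving $\Psi_i^+(z)$ through $Y^1_j(w)$, $Y^2_j(w)$, $Y^3_j(w)$ gives respectively
$$\theta_{-A}(q^{-k}x),\qquad \theta_{-A}(q^{g-\kappa}x),\qquad \theta_{-A}(q^{2g+k}x)\,\theta_A(q^{g+\kappa}x)\,\theta_{-A}(q^{g-\kappa}x).$$
Moving the same three currents, taken at $z$, through $\Psi_i^-(w)$ gives
$$\theta_{-A}(q^kx)\,\theta_A(q^kx)\,\theta_{-A}(q^{-k}x),\qquad \theta_{-A}(q^{g-\kappa}x),\qquad \theta_{-A}(q^{-k}x).$$
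All six factors equal $\theta_{-A}(q^{-k}x)$, which proves (2.2).

Now consider $\bar Y_j^2(w)=\bar V_j(w)\mathcal S_j(q^gw)$. The ghost part of $\Psi^\pm_i$ gives the factor $\theta_A(q^gx)$, and the $K$ part gives $\theta_{-A}(q^gx)$. So $\Psi_i^\pm$ commutes with $\bar Y^2_j$, and hence with the whole barred algebra.

*Relation (2.3).* By (3.5) and (2.2), the bracket of $x_i^+$ with $Y_j^1$ is the $\Psi^+$ term. By (3.4), its bracket with $Y_j^3$ is the $\Psi^-$ term. It supercommutes with $Y_j^2$.

*Relations (2.4) and (2.5).* The family $x^+$ is admissible by Proposition 3.1. So are $Y^2$ and $Y^3$, of type $-$, because their extra factors commute with each other.

For $Y^1$, move all factors $\Psi^+$ to the right and use
$$(z-q^{-A}w)\,\theta_{-A}(z/w)=q^{-A}(z-q^Aw).$$
Up to a constant and a rescaling of the variables, the series $\mathcal N$ of $Y^1$ becomes that of $\mathcal G$ times a product of $\Psi^+$. A wheel of type $-$ is a wheel of type $+$ read backwards. Hence $Y^1$ is admissible of type $-$.

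The current $\mathcal G$ supercommutes with $Y^2$ and $Y^3$, by (3.3). Together with (2.2) and (3.6) this gives
$$Y_i^\alpha(z)Y_j^\beta(w)=(-1)^{|i||j|}\theta_{-A}(z/w)\,Y_j^\beta(w)Y_i^\alpha(z)\qquad(\alpha<\beta).$$
Lemma 2.3 now gives (2.4) and (2.5). The barred relations follow by symmetry.

*Commutativity.* By (3.3), $x^+$ supercommutes with the barred algebra, and symmetrically for $\bar x^+$. Also $Y^1,Y^3$ supercommute with $\bar Y^1,\bar Y^3$, and $Y^2$ supercommutes with $\bar Y^2$. The cross terms remain.

For $Y^1$ we use (3.4) and the fact that $\Psi^+$ commutes with $\bar Y^2$. For $Y^3$ we use (3.5) and
$$\bar V_j(w)K_i^-(q^{-\kappa/2}z)=\theta_{-A}(q^\kappa w/z)K_i^-(q^{-\kappa/2}z)\bar V_j(w).$$
The result is
$$[Y_i^1(z)+Y_i^3(z),\bar Y_j^2(w)]=\frac{\delta_{ij}}\hbar\Big(\delta(q^{-\kappa}z/w)K_i^-(q^{-\kappa/2}z)\bar V_i(w)-\delta(q^\kappa z/w)\bar V_i(w)K_i^+(q^{\kappa/2}z)\Big).\tag{3.9}$$
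Applying the bar and exchanging $z$ and $w$ gives
$$[\bar Y_j^1(w)+\bar Y_j^3(w),Y_i^2(z)]=\frac{\delta_{ij}}\hbar\Big(\delta(q^{\kappa}w/z)\bar K_i^-(q^{\kappa/2}w)V_i(z)-\delta(q^{-\kappa}w/z)V_i(z)\bar K_i^+(q^{-\kappa/2}w)\Big).$$
By (3.7) the two right-hand sides are equal. Therefore $[x_i^-(z),\bar x_j^-(w)]$ is $\bar t_i-(-1)^{|i|}t_i=0$ times (3.9). ∎

**Corollary 3.3.** Dress the two copies by (2.6), with independent parameters $r,\bar r$ and independent zero modes $P_j,Q_j$ and $\bar P_j,\bar Q_j$. This gives supercommuting bosonizations of $U_{q,p}(\widehat{sl}(M|N))$ at level $k$ and of $U_{q,\bar p}(\widehat{sl}(M|N))$ at level $\bar k$.

*Proof.* The currents (2.6) are well defined, since $x_j^\pm(z)v$ is a Laurent series for every vector $v$. Each dressing uses only the generators and zero modes of its own copy. ∎

*Remark.* Suppose that $q^\kappa$ is not a root of unity. Then $y_m=(\bar a_m-a_m)/[\kappa m]$, so $\bar Y_i^2(w)$ is a vertex operator in $\bar a$ times
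$${:}\exp\Big(\sum_{m\ne0}\frac{q^{-\kappa|m|/2}}{[\kappa m]}a_m^iw^{-m}\Big){:}\ R_i\,w^{(A_{ii}/2-a_0^i)/\kappa}\ \mathcal S_i(q^gw).$$
This is a screening current of the kind found in [3, 9], and (3.9) is its commutation modulo total difference. It is singular at $\kappa=0$, whereas $\bar Y_i^2$ and (3.8) are not.

### 3.3 Regular representation

Let $\lambda_i$ be the eigenvalue of $h_i$ on the vacuum. It is also the eigenvalue of $\bar h_i$. Let $Q_+$ be the monoid generated by the simple roots $\alpha_i$. The space $\mathbb F_\lambda$ is graded by degree and by a pair of elements of the root lattice, with $R_i$ of weight $(-\alpha_i,-\alpha_i)$.

Let $\mathbb F^0_\lambda$ be the part of degree zero. On it acts the superalgebra $U=U_q(sl(M|N))$ generated by $x_{i,0}^\pm$ and $q^{\pm h_i}$. Define a functional $\epsilon$ on $\mathbb F_\lambda^0$ to be $1$ on every monomial $\prod_i R_i^{m_i}|\lambda\rangle$, and $0$ on vectors of nonzero ghost weight.

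**Theorem 3.4.**

1. Suppose that $t_i\ne0$ and $[\lambda_i]=0$ for some $i$. Then the sub-bimodule $\sum_jR_j\mathbb F_\lambda$ has no graded complement. The graded bimodule $\mathbb F_\lambda$ is not isomorphic to the one with all $t_j=0$.
2. Suppose that $M\ne N$ and all $t_i\neq0$. Put $f_v(u)=\epsilon(uv)$ for $u\in U$. Then $v\mapsto f_v$ is an isomorphism from $\mathbb F_\lambda^0$ onto the span of the matrix coefficients of all weight $U$-modules with weights in $\lambda-Q_+$. The unbarred generators act by right translations. Up to nonzero constants and the super sign, $\bar x^\pm_{i,0}$ and $q^{\bar h_i}$ act as left translations by $x^\mp_{i,0}$ and $q^{h_i}$.

*Proof.* The degree zero part $\mathbb G^0$ of $\mathbb G$ has a basis $|l\rangle$, $l=(l_{jm})_{j<m}$. In an odd box $l_{jm}\in\{0,1\}$. In an even box $l_{jm}\ge0$, and the fermionic factor is $\varphi_{jm,-l_{jm}}\cdots\varphi_{jm,-1}$.

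These vectors contain no boson oscillators. So only zero modes and one mode of each fermion contribute to matrix elements between them. Writing $1_{jm}$ for a unit vector and $1_{ii}=0$, we get
$$\mathcal E_{i,0}|l\rangle=\sum_{j\le i}c_j\,|l-1_{j,i+1}+1_{ji}\rangle,\tag{3.10}$$
where $c_j\ne0$ whenever the target is a basis vector. In the same way, $\mathcal S_{i,0}|1_{i,i+1}\rangle$ is a nonzero multiple of $|0\rangle$.

(1) The piece of $\mathbb F_\lambda^0$ of weight $(0,-\alpha_i)$ is spanned by $v=|0\rangle\otimes|1_{i,i+1}\rangle\otimes|\lambda\rangle$. So any graded complement contains $v$.

The zero mode of $Y_i^1+Y_i^3$ sends the vacuum to a multiple of the unbarred vector $|1_{i,i+1}\rangle$. By (2.3) and (3.10), this multiple vanishes when $[\lambda_i]=0$. Hence
$$x_{i,0}^-v=t_iR_i\bar{\mathcal S}_{i,0}v.$$
This vector lies in the sub-bimodule, and it is nonzero exactly when $t_i\ne0$. Both claims follow.

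(2) The zero modes of $Y_i^1$ and $Y_i^3$ lower the ghost weight, so $\epsilon\circ x_{i,0}^-=t_i\,\epsilon\circ\bar{\mathcal S}_{i,0}$. This is a nonzero multiple of $\epsilon\circ\bar x_{i,0}^+$, since both functionals detect only the barred vector $|1_{i,i+1}\rangle$. The symmetric statement holds too, and $\epsilon\circ h_i=\epsilon\circ\bar h_i$. With Theorem 3.2 this proves the assertions on translations. In particular, the kernel of $v\mapsto f_v$ is a sub-bimodule.

Next we show that the joint kernel of the $\mathcal E_{i,0}$ on $\mathbb G^0$ is $\mathbb C|0\rangle$. Order the positions $(j,m)$, and then the exponents $l$, lexicographically. Let $l\ne0$ be the largest exponent occurring in a vector, and let $(j,m)$ be its first nonzero position. By (3.10), $\mathcal E_{m-1,0}$ produces $l-1_{jm}+1_{j,m-1}$. A term $j'<j$ of (3.10) cannot produce this exponent, and a term $j'>j$ could do so only from an exponent larger than $l$. So the vector is not annihilated.

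Since $M\ne N$, the $q^{h_i}$ separate the weights. The operators $x^+_{i,0}$ and $\bar x^+_{i,0}$ raise weights, which are bounded above. So a nonzero sub-bimodule of $\mathbb F^0_\lambda$ contains a monomial $\prod R_i^{m_i}|\lambda\rangle$, on which $\epsilon=1$. This proves injectivity.

Each $f_v$ lies in the stated span, because the weights of $\mathbb F_\lambda^0$ lie in $\lambda-Q_+$. Conversely, consider a matrix coefficient between the weights $\lambda-\mu$ and $\lambda-\bar\mu$. By the triangular decomposition, it is determined by its values on
$$\bigoplus_{\beta\in Q_+}U^-_{\beta-\bar\mu}\,U^+_{\mu-\beta}.$$
By the PBW theorem [19], $U^\pm$ is spanned by ordered monomials in root vectors, with each odd root occurring at most once. These monomials are indexed by the same exponents $l$ as the basis of $\mathbb G^0$. So the space of such coefficients has dimension at most that of the piece of $\mathbb F_\lambda^0$ of weight $(-\mu,-\bar\mu)$. Injectivity now gives surjectivity. ∎

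## Appendix A. Serre relations

*Proof of Lemma 2.3(1).* We may take $\tau=+$, since the expanded relations below are invariant under $q\to q^{-1}$. Multiply each odd current by its own Grassmann variable to remove the super signs. Write $X_1,X_2$ for the two currents at the node $i$, and $Y,Z$ for those at the neighbouring nodes. Then (2.5) reads
$$X_1X_2Y-[2]X_1YX_2+YX_1X_2+(1\leftrightarrow2)=0,$$
$$X_1YX_2Z+X_1ZX_2Y+YX_1ZX_2+ZX_1YX_2-[2]X_1YZX_2-(1\leftrightarrow2)=0.$$

We first check these as identities of rational functions. Let $a=\pm1$ be the Cartan entry between $X$ and $Y$, and let $w$ be the argument of $Y$. Moving $Y$ to the left of $X_s$ gives the factor $\gamma_s=\theta_{-a}(z_s/w)$. Solving for $z_s/w$ in terms of $\gamma_s$ yields
$$G(\gamma):=1+\gamma_1\gamma_2-\tfrac{[2]}2(\gamma_1+\gamma_2)=\frac{q^a-q^{-a}}2\cdot\frac{z_1+z_2}{z_1-z_2}\,(\gamma_1-\gamma_2).$$
The cubic expression is $X_1X_2Y$ times
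$$G(\gamma)+\tfrac{[2]}2(\gamma_1-\gamma_2)+\theta_{2a}(z_1/z_2)\Big(G(\gamma)-\tfrac{[2]}2(\gamma_1-\gamma_2)\Big)=0.$$
Let $\gamma'_s$ be the corresponding factors for $Z$, whose Cartan entry is $-a$. The quartic expression is $X_1X_2YZ$ times
$$(\gamma_2-\gamma_1)G(\gamma')+(\gamma_2'-\gamma_1')G(\gamma)=0.$$

We now pass to formal series. A matrix element of each monomial is $\pm\mathcal N/\prod\ell_{ab}$. The product runs over the pairs with $a$ before $b$ and nonzero Cartan entry, and $1/\ell_{ab}$ is expanded in $z_b/z_a$. The Serre expression is thus a linear function of the Laurent polynomial $\mathcal N$.

View the $\ell_{ab}$ as directed edges, and call a set of edges a *cut* if it meets every directed cycle. Suppose that $\mathcal N$ is divisible by the product over a cut. The remaining denominators then form an acyclic graph. So all monomials are expanded in one common domain, and their sum vanishes by the rational identity.

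It therefore suffices to show that $\mathcal N$ lies in the ideal $J$ generated by the products over cuts. This can be checked locally at each point of the torus. Since $q$ is not a root of unity, there are two cases.

- The edges vanishing at the point contain no cycle. Then $J$ is locally the unit ideal.
- They form exactly a wheel. Then $J$ is locally generated by the linear forms of that wheel, and it contains $\mathcal N$ by admissibility. ∎

*Proof of Lemma 2.3(2).* Relation (2.4) is immediate. Expand $\mathcal N$ according to the labels $\alpha$ of its factors. Terms with constant labels vanish on wheels by hypothesis.

In any other term, the wheel has an edge $\ell_{ab}$ along which the label decreases. Place the current at $z_a$ immediately before the current at $z_b$. This ordering gives the expansion of $\mathcal N/\ell_{ab}$ in $z_b/z_a$. The exchange relation shows that it equals the expansion in $z_a/z_b$. So $\ell_{ab}$ divides this term, which therefore vanishes on the wheel. ∎

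## Appendix B. Operator products

We prove Proposition 3.1. Put $x=z/w$ and $\operatorname{sh}x=x^{1/2}-x^{-1/2}$. Thus $\theta_a(x)=\operatorname{sh}(q^ax)/\operatorname{sh}(q^{-a}x)$.

### B.1 Normal ordering

Consider the product of two operators of the form (3.1), at $z$ and at $w$. Let $D=\sum n_sT^s$ be the pairing $\langle\cdot,\cdot\rangle$ of the $\beta_+$ exponent of the first with the $\beta_-$ exponent of the second. Normal ordering the exponentials produces the *bosonic factor* $\prod_s\operatorname{sh}(q^sx)^{n_s}$.

The $\Gamma$'s are treated by Wick's theorem. If $y$ is the ratio of the arguments, the contraction of $\varphi_{jm}$ with $\varphi_{mj}$ is $\pi_{jm}/(\operatorname{sh}(qy)\operatorname{sh}(y/q))$. This gives two rules.

- **(R1)** Suppose that a *conjugate* pair $\Gamma_{jm}\Gamma_{mj}$ comes with the factor $1/\operatorname{sh}\xi$ in an odd box, or with $\operatorname{sh}(q^{\pm2}\xi)$ and $y=q^{\pm1}\xi$ in an even box. The result is $\pi_{jm}/\operatorname{sh}\xi$. In the even case there is also the regular term $\operatorname{sh}(q^{\pm2}\xi)\,{:}\varphi_{jm}\varphi_{mj}{:}$.
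- **(R2)** In an even box, $\Gamma_{jm}\Gamma_{jm}/\operatorname{sh}y$ is regular.

The two expansions of $1/\operatorname{sh}\xi$ differ by $\delta(\xi)$ times evaluation at $\xi=1$.

Let $*$ denote $T\mapsto T^{-1}$. Using $\Delta\nu_lT^{2\rho_l}=T^{2\sigma_l}-T^{2\sigma_{l-1}}$, we find
$$(\boldsymbol\alpha_i,\boldsymbol\alpha_{i'})=\frac{T^{A_{ii'}}-T^{-A_{ii'}}}{\Delta},\qquad (\mathbf u_j,\mathbf u'_{j'})=(\mathbf v_j,\mathbf v_{j'})^*=\delta_{jj'}\nu_jT^{2\rho_j},$$
$$(\mathbf u_j,\mathbf v_{j'})=(\mathbf v_j,\mathbf u'_{j'})^*=\begin{cases}0&j<j',\\ \nu_jT^{-\nu_j}&j=j',\\ -\Delta&j>j',\end{cases}$$
$$(\mathbf u_j,\boldsymbol\alpha_i)=(\mathbf u'_j,\boldsymbol\alpha_i)=(\mathbf v_j,\boldsymbol\alpha_i)^*=s\nu_jT^{\sigma_i-s\nu_j},\qquad s=\delta_{ji}-\delta_{j,i+1},$$
$$(\mathbf w,\boldsymbol\alpha_i)=0,\quad (\mathbf w,\mathbf u_j)=(\mathbf w,\mathbf v_j)=-\Delta,\quad(\mathbf w,\mathbf u_j')=-\Delta T^{2g},\quad(\mathbf w,\mathbf w)=\Delta(T^{2g}-1).$$
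The last line proves (3.2).

Now take terms $X_{ij}(z)$ and $Y_{i'j'}(w)$, with signs $(d,\varepsilon)$ and $(d',\varepsilon')$. Put
$$A=A_{ii'},\qquad s=\delta_{ji'}-\delta_{j,i'+1},\qquad s'=\delta_{j'i}-\delta_{j',i+1}.$$
Then
$$D=\varepsilon\varepsilon'\Big(ss'\nu_j\nu_{j'}\,T^{\,d\sigma_{i'}-d'\sigma_i-ds\nu_j+d's'\nu_{j'}}-B(T^d)\,\frac{T^A-T^{-A}}\Delta\Big),\tag{B.1}$$
where $B=(\mathbf u_j,\mathbf v_{j'})$ if $d=d'$, and $B=\delta_{jj'}\nu_jT^{2\rho_j}$ if $d\ne d'$. We call the first summand the *crossing term*.

Exchanging two $\Gamma$'s of one box gives the opposite of the super sign. This is compensated by $\operatorname{sh}(1/x)=-\operatorname{sh}x$. Comparing (B.1) in the two orders, we get the identity of rational functions
$$X_{ij}(z)Y_{i'j'}(w)=(-1)^{|i||i'|}\,Y_{i'j'}(w)X_{ij}(z)\times\begin{cases}\theta_{d\varepsilon\varepsilon'A}(x)&d=d',\\ 1&d\ne d'.\end{cases}\tag{B.2}$$
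It remains to locate the poles. For this we use
$$\mathbf u_{j+1}-\mathbf u_j=-T^{\sigma_j}\boldsymbol\alpha_j,\qquad \mathbf v_{j+1}-\mathbf v_j=-T^{-\sigma_j}\boldsymbol\alpha_j.\tag{B.3}$$
Let $W_{ij}(z)$ be the exponential whose two exponents are both $\boldsymbol\alpha_i\wedge\boldsymbol\alpha_j$. By (B.3), passing from $j$ to $j+1$ multiplies the exponential part of $X_{ij}(z)$ by $W_{ij}(q^{d\sigma_j}z)^\varepsilon$. Note that $W_{ij}W_{ji}=1$ and $W_{ii}=1$.

Call $\mathcal E,\mathcal F$ the *lower* families and $\mathcal G,\mathcal S$ the *upper* families. For two lower or two upper terms, the crossing term vanishes unless $i=i'$ and $j=j'\in\{i,i+1\}$. Such terms share no box when $j\ne j'$.

### B.2 Admissibility

Let $X=Y$. We take $d=+$, since the case $d=-$ follows by $q\to q^{-1}$. The bosonic factor is $1$ for $j<j'$ and $\theta_A(x)$ for $j>j'$. By Lemma 2.3(2), it suffices to treat one fixed $j=j'$.

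If $|i-i'|=1$, the two terms contain a conjugate pair in one box. By (R1), the only pole is at $z=q^Aw$. If $i=i'$ is odd, the bosonic factor is $1$ or $\operatorname{sh}x$. If $i=i'$ is even, the bosonic factor is
$$\frac1{\operatorname{sh}(q^{-A}x)}\ \ (j\in\{i,i+1\}),\qquad \frac1{\operatorname{sh}x\,\operatorname{sh}(q^{-A}x)}\ \ (\text{both boxes even}),\qquad \operatorname{sh}x\,\operatorname{sh}(q^Ax)\ \ (\text{both boxes odd}).$$
Together with (R2) and (B.2), this proves (2.4).

Now consider three consecutive currents $X_{ij}(z_1)X_{i'j}(w)X_{ij}(z_2)$ of a wheel. For $\mathcal N$ to be nonzero there, some Wick term must have both poles $z_1=q^Aw$ and $w=q^Az_2$.

- If the shared box is even, this is impossible. The middle fermion contracts with only one neighbour.
- If the shared box is odd and $i$ is even, the factor $\operatorname{sh}(q^{A_{ii}}z_1/z_2)$ above vanishes on the wheel.
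- If $i$ is odd, one of the boxes $\{j,i\}$, $\{j,i+1\}$ is even. We start the wheel at the corresponding triple and use the first case.

Hence all four families are admissible.

### B.3 The pairs $(\mathcal E,\mathcal F)$ and $(\mathcal G,\mathcal S)$

Only $j=j'$ contributes. For $|i-i'|=1$ the shared $\Gamma$'s are equal, and the product is regular by (B.1) and (R2).

Let $i=i'$, and put $\xi_j=q^{2\sigma_j}x$. For $j\notin\{i,i+1\}$, rule (R1) applies to the box $\{j,i\}$ with $\xi=\xi_{j-1}$, and to the box $\{j,i+1\}$ with $\xi=\xi_j$. Terms with a single fermion contraction are regular. Including the constants $C$, the singular part is $\mp\nu_j/(\operatorname{sh}\xi_{j-1}\operatorname{sh}\xi_j)$, with the upper sign for $(\mathcal E,\mathcal F)$. Its polar parts are
$$\mp\frac1\hbar\Big(\frac1{\operatorname{sh}\xi_{j-1}}-\frac1{\operatorname{sh}\xi_j}\Big).$$

For $j=i$, (B.1) gives the extra factor $\operatorname{sh}\xi_i/\operatorname{sh}\xi_{i-1}$, and the polar part is $-1/(\hbar\operatorname{sh}\xi_{i-1})$. For $j=i+1$, the extra factor is $\operatorname{sh}\xi_i/\operatorname{sh}\xi_{i+1}$, and the polar part is $-1/(\hbar\operatorname{sh}\xi_{i+1})$.

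By (B.3), the exponentials of the terms $j$ and $j+1$ agree at $\xi_j=1$. So the sums telescope, leaving $-1/(\hbar\operatorname{sh}\xi_0)$ and $-1/(\hbar\operatorname{sh}\xi_n)$ respectively. Since $\mathbf u_1=\mathbf v_1$ and $\mathbf u_n'=T^{2g}\mathbf v_n$, the remaining operators are $\psi_i^-(z)$ and $\psi_i^+(z)^{-1}$. This proves (3.4).

### B.4 A lower family times an upper family

Here $j\le i$, $j'>i'$ and $\varepsilon\varepsilon'=-dd'$. The $B$ term of (B.1) vanishes except when $j=j'=i=i'+1$, which we treat below. Put $\xi=q^{d\sigma_{i'}-d'\sigma_i}x$.

For $j\ne j'$ and $ss'\ne0$, the two terms share the box $\{j,j'\}$. If this box is even, the ratio of the fermion arguments is $y=q^{(d's'-ds)\nu_j/2}\xi$. There are two cases.

- If $ds=d's'$, the shared $\Gamma$'s are equal. In an even box $y=\xi$ and (R2) applies. In an odd box the bosonic factor has no pole.
- If $ds=-d's'$, they are conjugate, and (R1) gives a simple pole at $\xi=1$.

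Write the $\Gamma$ parts as $\Gamma_{mj}\Gamma_{jm'}$ and $\Gamma_{lj'}\Gamma_{j'l'}$, where $\{m,m'\}=\{i,i+1\}$ and $\{l,l'\}=\{i',i'+1\}$. The poles occur for $(j,j')=(l',m')$ and $(j,j')=(l,m)$. For $i'>i$, neither pair is in range.

**The case $i'<i$.** Both pairs are in range. At $\xi=1$ their exponential parts agree, by (B.3) and $W_{ii'}W_{i'i}=1$. The surviving fermions also have equal arguments, because $y=\xi$ for the other two pairs $(l',m)$ and $(l,m')$.

Define $p(a)$ by $\nu_a=(-1)^{p(a)}$. The coefficients of $\Gamma_{ml'}\Gamma_{lm'}$ in the two residues are
$$(-1)^{(p(l)+p(m'))(p(l')+p(m'))}\,\pi_{l'm'}\qquad\text{and}\qquad(-1)^{(p(l)+p(m'))(p(l)+p(l'))}\,\pi_{ml}.$$
The two signs differ by $\nu_l\nu_{m'}$, while $\pi_{l'm'}=-\nu_{m'}$ and $\pi_{ml}=\nu_l$. So the residues cancel.

When $i'=i-1$, the extra factors $-1/\hbar$ and the exceptional pair $j=j'=i$ must be taken into account.

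- For $d\ne d'$, the exceptional pair has $D=0$ and is regular. For $(\mathcal F,\mathcal G)$, each of the two residues carries one factor $-1/\hbar$, so they still cancel.
- For $d=d'$, the exceptional pair is one of the two pairs above. It has $D=T^{d\nu_i}-T^{-d\nu_i}$, which gives the pole at $\xi=1$ with $d\nu_i\hbar$ in place of $\pi$. This replaces $\pi_{l'm'}=-\nu_i$ for $(\mathcal E,\mathcal G)$, and $\pi_{ml}=\nu_i$ for $(\mathcal F,\mathcal S)$. In both cases the residue is multiplied by $-\hbar$. The factor $-1/\hbar$ in $\mathcal G_{i-1,i}$ or $\mathcal F_{ii}$ restores the cancellation.

**The case $i'=i$.** The only pair in range is $(j,j')=(i,i+1)$. It is conjugate only for $(\mathcal E,\mathcal G)$ and $(\mathcal F,\mathcal S)$. The exponentials cancel at $x=1$, because $W_{ii}=1$. The coefficients of $1/\operatorname{sh}x$ are
$$\frac{\nu_i}\hbar\,\pi_{i+1,i}=\frac1\hbar\qquad\text{and}\qquad-\frac{\nu_i}\hbar\,\nu_i\nu_{i+1}\,\pi_{i,i+1}=\frac1\hbar.$$
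With (B.2), this proves (3.3) and (3.5). ∎
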